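\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\PT}[1]{\mathbf{#1}}
\newcommand{\R}[1]{\mathbb{R}^{#1}}
\newcommand{\Sph}[1]{\mathbb{S}^{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}

\title[Hole Radii of Random Points on the Sphere]{Hole Radii of Random Points on the Sphere --- A Short Gaussian Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brauchart, Reznikov, Saff, Sloan, Wang and Womersley determined, with relative error $\OO(N^{-2/d})$, the expected power sums of the radii of the empty caps cut off by the facets of the convex hull of $N$ uniform random points on $\Sph{d}$. We give a short, self-contained proof of their theorem that uses no integral geometry. The chords from one random point to $d$ others have directions given by Gaussian vectors, so the cap through the $d+1$ points is found by solving a Gaussian linear system. One substitution in a beta integral then gives the asymptotics and the error term.
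\end{abstract}

\maketitle

\section{Introduction}

Let $\PT{X}_1,\dots,\PT{X}_N$, $N\ge d+2$, be independent random points on the unit sphere $\Sph{d}\subset\R{d+1}$, $d \ge 1$, each distributed according to the normalized surface measure $\sigma_d$. Since hyperplanes are $\sigma_d$-null, almost surely any $d+2$ of the points are affinely independent. Their convex hull is then a simplicial polytope, and we write $f_d$ for its number of facets. The hyperplane of the $k$th facet splits the sphere into two open caps. Exactly one of them contains none of the points; it is called a \emph{hole}. If its geodesic radius is $\alpha_k\in(0,\pi)$, then its \emph{Euclidean radius} is $\rho_k:=2\sin(\alpha_k/2)$.

The constants that govern the hole radii are
\begin{equation}\label{eq:const}
\kappa_d:=\frac1d\,\frac{\Gamma((d+1)/2)}{\sqrt\pi\,\Gamma(d/2)}
=\Big(d\int_0^\pi\sin^{d-1}t\dd t\Big)^{-1},
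\qquad
B_d:=\frac{2}{d+1}\,\frac{\kappa_{d^2}}{(\kappa_d)^d}.
\end{equation}
In particular, a cap of geodesic radius $\theta$ has $\sigma_d$-measure
\begin{equation}\label{eq:area}
A(\theta):=d\,\kappa_d\int_0^\theta\sin^{d-1}t\dd t,\qquad 0\le\theta\le\pi.
\end{equation}

Buchta, M\"uller and Tichy \cite{BMT} showed that $\E[f_d]\sim B_dN$ as $N\to\infty$. Brauchart et al.\ \cite[Theorem~2.2]{BRSSWW} extended this to the sums $\sum_k(\rho_k)^p$ for every $p\ge0$, with relative error $\OO(N^{-2/d})$. Our purpose is to give a simpler proof of their result, which is Theorem~\ref{thm:main} below.

The main difficulty is to find the distribution of the radius $\Theta$ of the smaller cap determined by $d+1$ random points. This distribution goes back to Miles \cite{Mi}. The derivations known to us, including those behind the later work on random facets in \cite{BO,EN,KTT}, rest on a change of variables of Blaschke--Petkantschin type. We show directly that
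\begin{equation}\label{eq:ratio}
\tan\Theta\ \text{ has the same distribution as }\ |\PT{h}|/|Z|,
\end{equation}
where $\PT{h}\in\R{d^2}$ and $Z\in\mathbb{R}$ are independent and standard Gaussian. This also explains the index $d^2$ in \eqref{eq:const}: each of $d$ chords contributes $d$ coordinates to $\PT{h}$.

Apart from polar coordinates and the rotational invariance of the Gaussian distribution, the whole proof uses only Euler's beta integral and the relation \cite[Eq.~5.11.13]{DLMF}
\begin{equation}\label{eq:gamma}
\frac{\Gamma(N+x)}{\Gamma(N+y)}=N^{x-y}\left\{1+\OO(N^{-1})\right\}\qquad\text{as $N\to\infty$, for fixed $x,y$.}
\end{equation}

Section~\ref{sec:holes} states the results and Section~\ref{sec:proofs} proves them. Section~\ref{sec:comparison} compares the argument with earlier ones and gives the sources of its ingredients.

\section{Holes of Random Points on the Sphere}\label{sec:holes}

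\subsection{Moments of the hole radii}

We begin with a single candidate for a facet.

\begin{prop}[Miles \cite{Mi}]\label{prop:cap}
Let $\PT{X}_0,\dots,\PT{X}_d$ be independent uniform points on $\Sph{d}$, and let $\Theta$ be the geodesic radius of the smaller of the two caps cut off by the hyperplane through them. Then $\Theta$ has the probability density function
\begin{equation*}
2\,d^2\,\kappa_{d^2}\,\sin^{d^2-1}\theta,\qquad 0<\theta<\pi/2.
\end{equation*}
\end{prop}

The main theorem is as follows.

\begin{thm}[Brauchart et al.\ \cite{BRSSWW}]\label{thm:main}
Let $d\ge1$ and $p\ge0$. The hole radii of $N$ independent uniform points on $\Sph{d}$ satisfy
\begin{equation}\label{eq:main}
\E\Bigg[\sum_{k=1}^{f_d}(\rho_k)^p\Bigg]
=B_d\,(\kappa_d)^{-p/d}\,\frac{\Gamma(d+p/d)\,\Gamma(N+1)}{\Gamma(d)\,\Gamma(N+p/d)}\left\{1+\OO(N^{-2/d})\right\}
\end{equation}
as $N\to\infty$. Consequently, for $d\ge2$,
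\begin{equation}\label{eq:power}
\E\Bigg[\sum_{k=1}^{f_d}(\rho_k)^p\Bigg]=c_{d,p}\,N^{1-p/d}\left\{1+\OO(N^{-2/d})\right\},
\qquad
c_{d,p}:=B_d\,(\kappa_d)^{-p/d}\,\frac{\Gamma(d+p/d)}{\Gamma(d)},
\end{equation}
and for $d=1$ the same holds with $\OO(N^{-1})$ as the error term. The implied constants depend on $d$ and $p$ alone.
\end{thm}

\begin{rmk}
In \cite{BRSSWW} both formulas are stated without a restriction on $d$ and proved for $d\ge2$. On the circle \eqref{eq:main} remains true, but \eqref{eq:power} does need the larger error term. For example, when $d=1$ and $p=2$, the expectation is $2\pi^2(N+1)^{-1}\{1+\OO(N^{-2})\}$ by \eqref{eq:main}, and this is not of the form $2\pi^2N^{-1}\{1+\OO(N^{-2})\}$.
\end{rmk}

\subsection{An exact formula for $\Sph{2}$}

For $d=2$ the proof gives, for all $N\ge4$ and $p\ge0$,
\begin{equation}\label{eq:S2}
\E\Bigg[\sum_{k=1}^{f_2}(\rho_k)^p\Bigg]=(2N-4)\,2^p\,\frac{\Gamma(2+p/2)\,\Gamma(N+1)}{\Gamma(N+1+p/2)}.
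\end{equation}
This formula appears in \cite{BRSSWW} with an exponentially small error, which therefore vanishes.

\section{Proofs}\label{sec:proofs}

We use the following observation twice. If $\PT{g}\in\R{m}$ and $\PT{h}\in\R{n}$ are independent standard Gaussian vectors, then $(|\PT{g}|,|\PT{h}|)$ has density proportional to $x^{m-1}y^{n-1}e^{-(x^2+y^2)/2}$ for $x,y>0$. In polar coordinates, this shows that
\begin{equation}\label{eq:angle}
\arctan\frac{|\PT{h}|}{|\PT{g}|}\ \text{ has density proportional to }\ \cos^{m-1}\psi\,\sin^{n-1}\psi,\qquad 0<\psi<\frac\pi2.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cap}]
By rotational invariance we may take $\PT{X}_0$ to be the south pole $(\PT{0},-1)\in\R{d}\times\mathbb{R}$. Let $\PT{g}_1,\dots,\PT{g}_d,\PT{h}_1,\dots,\PT{h}_d$ be independent standard Gaussian vectors in $\R{d}$. The line through $\PT{X}_0$ with direction $(\PT{g}_j,|\PT{h}_j|)$ meets the sphere again at
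\begin{equation*}
\PT{X}_0+2\sin\psi_j\,(\PT{v}_j\cos\psi_j,\ \sin\psi_j)=(\PT{v}_j\sin2\psi_j,\ -\cos2\psi_j),
\end{equation*}
where $\PT{v}_j:=\PT{g}_j/|\PT{g}_j|$ and $\psi_j:=\arctan(|\PT{h}_j|/|\PT{g}_j|)$. By \eqref{eq:angle} with $m=n=d$, the polar angle $2\psi_j$ has density proportional to $\sin^{d-1}$ on $(0,\pi)$. Also $\PT{v}_j$ is uniform on $\Sph{d-1}$ and independent of $\psi_j$. These $d$ points are therefore independent and uniform on $\Sph{d}$, and we take them as $\PT{X}_1,\dots,\PT{X}_d$.

Let $G$ be the (almost surely invertible) matrix with rows $\PT{g}_1,\dots,\PT{g}_d$, and put
\begin{equation*}
\PT{r}:=(|\PT{h}_1|,\dots,|\PT{h}_d|)^{\mathsf T},\qquad \PT{w}:=G^{-1}\PT{r}.
\end{equation*}
Since $\PT{w}\cdot\PT{g}_j=|\PT{h}_j|$, the hyperplane $\{(\PT{x},t):t=\PT{w}\cdot\PT{x}-1\}$ passes through $\PT{X}_0,\dots,\PT{X}_d$. Its distance from the origin is $\cos\Theta=(1+|\PT{w}|^2)^{-1/2}$. Hence
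\begin{equation*}
\tan\Theta=|G^{-1}\PT{r}|.
\end{equation*}

Condition on $\PT{r}$, which is independent of $G$, and choose an orthogonal matrix $Q$ with $Q\PT{r}=|\PT{r}|\,\PT{e}_1$. Then $G^{-1}\PT{r}=|\PT{r}|\,(QG)^{-1}\PT{e}_1$, and $QG$ is distributed as $G$. Thus $\tan\Theta$ is distributed as $|\PT{r}|\,|G^{-1}\PT{e}_1|$.

Now $|\PT{r}|=|\PT{h}|$ for the standard Gaussian vector $\PT{h}:=(\PT{h}_1,\dots,\PT{h}_d)\in\R{d^2}$. Let $\PT{y}\in\R{d}$ be a unit vector orthogonal to $\PT{g}_2,\dots,\PT{g}_d$ and depending only on them ($\PT{y}=1$ if $d=1$). Then $Z:=\PT{g}_1\cdot\PT{y}$ is standard Gaussian and independent of $\PT{h}$. Moreover $G\PT{y}=Z\PT{e}_1$, so $|G^{-1}\PT{e}_1|=1/|Z|$. This proves \eqref{eq:ratio}. By \eqref{eq:angle} with $m=1$ and $n=d^2$, the density of $\Theta$ is proportional to $\sin^{d^2-1}\theta$, and \eqref{eq:const} gives the normalizing constant.
\end{proof}

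\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hyperplane through any $d+1$ of the $N$ points cuts off two caps, of radii $\Theta$ and $\pi-\Theta$. Such a cap is a hole exactly when the other $N-d-1$ points avoid it. For a cap of radius $\theta$, this has conditional probability $(1-A(\theta))^{N-d-1}$. Summing over all choices of the $d+1$ points and over both caps, we obtain from Proposition~\ref{prop:cap} and $\sin(\pi-\theta)=\sin\theta$ that
\begin{equation}\label{eq:count}
\E\Bigg[\sum_{k=1}^{f_d}(\rho_k)^p\Bigg]
=2\,d^2\kappa_{d^2}\binom{N}{d+1}\int_0^\pi\Big(2\sin\frac\theta2\Big)^p\,(1-A(\theta))^{N-d-1}\sin^{d^2-1}\theta\dd\theta.
\end{equation}
Substitute $u=A(\theta)$, so that $\mathrm{d}u/\mathrm{d}\theta=d\,\kappa_d\sin^{d-1}\theta$, and set
\begin{equation*}
a:=d+\frac pd,\qquad
q(u):=\Big(\frac{\kappa_d}{u}\Big)^{a-1}\Big(2\sin\frac\theta2\Big)^p\sin^{d^2-d}\theta .
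\end{equation*}
Since $2\kappa_{d^2}=(d+1)B_d(\kappa_d)^d$ and $d(d+1)\binom{N}{d+1}=\frac{\Gamma(N+1)}{\Gamma(d)\Gamma(N-d)}$, formula \eqref{eq:count} becomes
\begin{equation}\label{eq:exact}
\E\Bigg[\sum_{k=1}^{f_d}(\rho_k)^p\Bigg]
=B_d\,(\kappa_d)^{-p/d}\,\frac{\Gamma(N+1)}{\Gamma(d)\,\Gamma(N-d)}\int_0^1q(u)\,u^{a-1}(1-u)^{N-d-1}\dd u.
\end{equation}

As $\theta\to0$, both $2\sin(\theta/2)$ and $\sin\theta$ equal $\theta\{1+\OO(\theta^2)\}$, while $u=\kappa_d\,\theta^d\{1+\OO(\theta^2)\}$ by \eqref{eq:area}. The powers of $\theta$ in $q$ cancel because $d(a-1)=p+d^2-d$. Hence $q(u)=1+\OO(u^{2/d})$ as $u\to0$. Since $q$ is continuous on $(0,1]$, there is a constant $C=C(d,p)$ such that
\begin{equation*}
|q(u)-1|\le C\,u^{2/d}\qquad\text{for all $0<u\le1$.}
\end{equation*}
We now apply the beta integral
\begin{equation}\label{eq:beta}
\int_0^1u^{b-1}(1-u)^{N-d-1}\dd u=\frac{\Gamma(b)\,\Gamma(N-d)}{\Gamma(N-d+b)}
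\end{equation}
twice. With $b=a$, it shows that replacing $q$ by $1$ in \eqref{eq:exact} gives exactly the main term of \eqref{eq:main}. With $b=a+2/d$, it shows that the relative error of this replacement is at most
\begin{equation*}
C\,\frac{\Gamma(a+2/d)}{\Gamma(a)}\,\frac{\Gamma(N+p/d)}{\Gamma(N+p/d+2/d)},
\end{equation*}
which is $\OO(N^{-2/d})$ by \eqref{eq:gamma}. This proves \eqref{eq:main}. The remaining assertions follow by applying \eqref{eq:gamma} to $\Gamma(N+1)/\Gamma(N+p/d)$, since $N^{-1}\le N^{-2/d}$ for $d\ge2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:S2}]
For $d=2$ we have $\kappa_2=1/4$, $B_2=2$ and $u=\sin^2(\theta/2)$, so $q(u)=1-u$. Evaluate \eqref{eq:exact} by \eqref{eq:beta}, with $N+1$ in place of $N$ and $b=2+p/2$.
\end{proof}

\section{Comparison with earlier proofs}\label{sec:comparison}

\subsection{The distribution of a random cap}

The proof in \cite{BRSSWW} obtains the density in Proposition~\ref{prop:cap} from two theorems of Miles \cite[Theorems~2 and~4]{Mi}. One is a Blaschke--Petkantschin formula for points on a sphere, and the other gives the mean volume of a random inscribed simplex.

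Today the quickest route in the literature would start from the exact distribution of facet heights, which is equivalent to \eqref{eq:count}. It is recorded by Bonnet and O'Reilly \cite[Section~6]{BO}, who also find its limit; compare \cite{KTT} and \cite[Theorem~2.7]{GKT}. That formula already contains Proposition~\ref{prop:cap}, and its proofs again use a Blaschke--Petkantschin formula. The simplex volume can be avoided by normalizing the density, but the Jacobian of that change of variables is still needed. Edelsbrunner and Nikitenko \cite{EN}, for instance, derive it from the Euclidean formula by shrinking an annulus to the sphere. Sharifitabar \cite{Sh} uses Gaussian matrices to prove the linear formula, and that proof also evaluates a Jacobian on a manifold of frames. In Section~\ref{sec:proofs} all of this is replaced by the linear system $G\PT{w}=\PT{r}$.

The ingredients of that argument are known separately. The vector $\PT{g}_j/|\PT{h}_j|$ is a stereographic image of $\PT{X}_j$, written in the usual Gaussian representation of a multivariate Student (beta-prime) vector. The closest earlier idea is that of Kabluchko and Th\"ale \cite{KT}, who fix one point at a pole and relate the others to a beta-prime sample in $\R{d}$. They then apply known formulas for beta-prime polytopes. The rotation that gives the distribution of $|G^{-1}\PT{r}|$ is classical in the theory of Hotelling's $T^2$ statistic; see \cite[Section~3.2]{Mu}. The contribution here is to combine these facts into a proof of Proposition~\ref{prop:cap}, and we know of no earlier proof along these lines.

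\subsection{The asymptotic analysis}

The count of facets in \eqref{eq:count} is the standard one, used in \cite{BMT,BRSSWW}. Letting $\theta$ run over all of $(0,\pi)$, as is done with signed heights in \cite{BO}, makes it exact. There is then no need to estimate the probability that the hull misses the origin.

In \cite{BRSSWW} the integral is truncated and the variable is in effect $\kappa_d\rho^d$, which only approximates the area of the cap. The discrepancy sits inside a power with exponent $N-d-1$. It is controlled there by a hypergeometric representation and a lemma on perturbed incomplete beta integrals \cite[Lemma~4.1]{BRSSWW}. Taking the exact area as the variable, a familiar device for random polytopes, moves the discrepancy into the factor $q$. This factor does not depend on $N$, so one inequality for $q$ gives the full error term.

\end{document}
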